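# The exact law of linear rank-spacing statistics by one comparison of coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann-Pham, Terhorst and Song found a closed formula for the null Laplace transform of a weighted sum of rank spacings. Their proof passes to a Dirichlet mixture, inverts a Stieltjes-type transform, and ends with a lengthy moment calculation that is omitted. We give a complete proof in half a page, using only geometric series and the fact that a polynomial of degree less than $k$ is determined by $k$ values. The proof also shows that the inner sum in their formula contributes zero. A separate section gives short proofs of their other three theorems.

## 1. The theorem and its background

Fix $n\ge1$ and $k\ge2$, and put
$$d=k-1,\qquad M=\binom{n+d}{d}.$$
Let $X_1,\dots,X_d,Y_1,\dots,Y_n$ be independent with a common continuous distribution. The $X$'s cut the real line into $k$ intervals. The *rank spacing* $N_j$ is the number of $Y$'s in the $j$th interval, so $N_1+\dots+N_k=n$. For real weights $w_1,\dots,w_k$, the statistic of interest is
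$$L=\sum_{j=1}^k w_jN_j .$$
This is $\|\mathbf S_{n,k}\|_{1,\mathbf w}$ in Theorem 1 of [ETS]. That theorem and its proof use the raw counts. Dividing them by $n+k$, as in the introduction of [ETS], only rescales the transform variable.

For distinct numbers $z_1,\dots,z_k$, write
$$a_j(z)=\prod_{i\ne j}(z_j-z_i)^{-1}.$$
The formula of [ETS] involves the polynomial
$$B(u)=b\,(1-u^{n+d})+\sum_{m=0}^{d-2}c_m(1-u)^{d-1-m},$$
where
$$b=\frac{(-1)^{d+1}}{n+d}\binom{n+d-1}{d-1}^{-1},\qquad
c_m=\frac{(-1)^m}{n+1}\binom{d-1}{m}\binom{n+m+1}{m}^{-1}.$$

**Theorem 1.** *Let $w_1,\dots,w_k$ be distinct real numbers, let $\gamma$ and $t\neq0$ be real, and put $z_j=e^{t(w_j-\gamma)}$. Then*
$$\mathbb E\,e^{tL}=d(-1)^d\,e^{tn\gamma}\sum_{j=1}^k a_j(z)\,B(z_j).\tag{1}$$
*More simply,*
$$\mathbb E\,e^{tL}=\frac{e^{tn\gamma}}{M}\sum_{j=1}^k a_j(z)\,z_j^{\,n+d}.\tag{2}$$

The main theorem of [ETS], their Theorem 1, is (1) with $\gamma=w_{\max}:=\max_j|w_j|$. It is printed without the term $j=k$, which tacitly assumes $w_k=w_{\max}$. In that case the term vanishes, because $B(1)=0$. Otherwise it is needed (Remark 1). So Theorem 1 contains every case in which the printed statement holds, and corrects the others.

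### Previous work

The only proof of (1) that I know of is the one in [ETS]. The follow-up paper [EP] credits the result to [ETS] and extends it to vector-valued weights. The proof in [ETS] has five stages.

1. Represent $N$ as a multinomial vector with Dirichlet parameter. This turns $\mathbb E e^{tL}$ into the $n$th moment of a linear form on the simplex.
2. Compute a Stieltjes-type transform of that linear form using gamma variables.
3. Observe that its density is piecewise polynomial, and find the top derivative of the density by repeated integration by parts and residues.
4. Integrate back to obtain the distribution function.
5. Compute the $n$th moment from it. This calculation is described as "lengthy, but straightforward" and is omitted.

Some stages can be replaced by citations. The distribution function in stage 4 is classical [DK], and the moments in stage 5 are known from the theory of B-splines (see [BGOO]). Such citations move the analytic work elsewhere without removing it.

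### What is new

The proof in Section 2 uses none of the five stages, no integration, and no cited result. It rests on two observations. The transform can be read directly from the uniform law of $N$. Also, only the leading monomial of $B$ contributes to (1), so the constants $c_m$ never have to be derived or used.

The algebraic identity (5) that carries this out is classical and is due to Euler and Sylvester. Its proof by partial fractions is classical too; see [Bh] and [Ni] for the history. I include that proof in full. The contribution here is the reduction of (1) to this identity, and the resulting collapse of (1) to (2).

Section 4 is not needed for Theorem 1. It proves Theorems 2–4 of [ETS], and replaces their $O(1/n)$ error term by the explicit bound $3d^2/(n+1)$, valid for all real weights and all $p\ge1$.

## 2. Proof of Theorem 1

Write $a_j=a_j(z)$, and let $[x^n]$ denote the coefficient of $x^n$.

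**Step 1: the transform is a coefficient.** Read the pooled sample in increasing order as a word with $d$ letters $X$ and $n$ letters $Y$. By exchangeability, all $M$ such words are equally likely. The words correspond bijectively to the vectors $s\in\mathbb Z_{\ge0}^k$ with sum $n$, so $N$ is uniform on these vectors. Since $\prod_j z_j^{N_j}=e^{tL-tn\gamma}$,
$$M e^{-tn\gamma}\,\mathbb E\,e^{tL}=\sum_{s_1+\dots+s_k=n}z_1^{s_1}\cdots z_k^{s_k}=[x^n]\prod_{j=1}^k\frac1{1-z_jx}.\tag{3}$$

**Step 2: compare coefficients.** The polynomial $\sum_j a_j\prod_{i\ne j}(u-z_i)$ has degree less than $k$ and equals $1$ at $z_1,\dots,z_k$. So it is identically $1$. Divide this identity by $\prod_i(u-z_i)$, put $u=1/x$, and cancel a factor $x$:
$$\sum_{j=1}^k\frac{a_j}{1-z_jx}=x^d\prod_{j=1}^k\frac1{1-z_jx}.\tag{4}$$
The coefficient of $x^q$ on the left is $\sum_j a_jz_j^q$. On the right it is zero for $q<d$, and it is given by (3) for $q=n+d$. Thus
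$$\sum_{j=1}^k a_jz_j^{\,q}=0\quad(0\le q<d),\qquad \sum_{j=1}^k a_jz_j^{\,n+d}=M e^{-tn\gamma}\,\mathbb E\,e^{tL}.\tag{5}$$
The second equation is (2).

**Step 3: only the leading term of $B$ matters.** Since $(n+d)\binom{n+d-1}{d-1}=dM$, we have $d(-1)^db=-1/M$. Hence
$$d(-1)^dB(u)=\frac{u^{n+d}}{M}+\bigl(\text{a polynomial of degree less than }d\bigr).$$
By the first equation in (5), the right sides of (1) and (2) are equal. ∎

## 3. Remarks

**Remark 1 (the last term).** The polynomial $B$ is nonzero. If $w_k\ne\gamma$, then $z_k$ takes infinitely many values as $t$ varies. So the term $j=k$ of (1) vanishes for all $t\ne0$ exactly when $w_k=\gamma$. For example, take $k=2$, $n=1$, $w=(1,0)$ and $\gamma=w_{\max}=1$. Omitting the last term gives $0$, whereas $\mathbb E e^{tL}=(1+e^t)/2$.

**Remark 2 (the constants).** Step 3 shows that (1) remains true if the $c_m$ are replaced by arbitrary numbers.

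**Remark 3 (complex and joint transforms).** Steps 1 and 2 prove that, for any distinct complex $z_1,\dots,z_k$,
$$\mathbb E\prod_{j}z_j^{N_j}=\frac1M\sum_j a_j(z)\,z_j^{\,n+d}.\tag{6}$$
This covers complex $t$. It also gives the joint transform of the statistics with weight vectors $w^1,\dots,w^r$, on taking $z_j=\exp(t_1w_j^1+\dots+t_rw_j^r)$.

**Remark 4 (ties).** The left side of (6) is a polynomial in $z$. Cases in which some $z_j$ coincide, such as tied weights or $t=0$, therefore follow by continuity. Formula (3) holds in these cases as it stands.

## 4. The other three theorems of [ETS]

For real $p\ge1$ and arbitrary real weights, put
$$T(s)=\sum_{j=1}^k w_js_j^p .$$
Let $D$ be uniform on the simplex $\{s\in\mathbb R_{\ge0}^k:\sum_j s_j=1\}$. We use two standard descriptions of $D$ (see [Py]).

* $D$ is distributed as the vector of gaps into which $d$ independent uniform points cut $[0,1]$.
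* If $E_1,\dots,E_k$ are independent standard exponential variables with sum $R$, then $E/R$ is distributed as $D$ and is independent of $R$. The variable $R$ has the gamma law of shape $k$.

### 4.1 The limit law for $p=1$

**Theorem 2.** *If the weights are distinct, then for every real $\tau$,*
$$\mathbb P\Bigl(\sum_j w_jD_j\le\tau\Bigr)=(-1)^d\sum_{j=1}^k a_j(w)\,(\tau-w_j)_+^d .$$

This classical formula [DK] is the one in [ETS, Theorem 2]. The term $j=k$, omitted there, vanishes for $\tau\le w_k$. We deduce the formula from (4) by the familiar method of writing a linear combination of exponential variables as a signed mixture (compare [AO]).

*Proof.* Put $v_j=w_j-\tau$, so that $a_j:=a_j(w)=a_j(v)$. The probability in question equals $\mathbb P(\sum_j v_jE_j\le0)$. Apply (4) with $v$ in place of $z$. Delete the terms of degree less than $d$ on the left, which sum to zero, and divide by $x^d$. This gives the identity of rational functions
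$$\prod_j\frac1{1-v_jx}=\sum_j\frac{a_jv_j^d}{1-v_jx}.$$
At $x=\mathrm i\theta$, the function $1/(1-v_jx)$ is the characteristic function of $v_jE_j$. By uniqueness of Fourier transforms of finite signed measures,
$$\operatorname{Law}\Bigl(\sum_jv_jE_j\Bigr)=\sum_j a_jv_j^d\operatorname{Law}(v_jE_j).$$
The mass of $(-\infty,0]$ is therefore $\sum_{j:\,v_j\le0}a_jv_j^d$, as claimed. ∎

### 4.2 Moments for all $p$

Write $\alpha!=\Gamma(\alpha+1)$ and $\operatorname{Li}_{-\alpha}(x)=\sum_{s\ge1}s^\alpha x^s$. Define the formal power series
$$G(x,y)=\sum_{s\ge0}x^se^{ys^p}=1+\sum_{r\ge0}\operatorname{Li}_{-pr}(x)\frac{y^r}{r!},\qquad Q(y)=\sum_{r\ge0}(pr)!\,\frac{y^r}{r!}.$$

**Theorem 3.** *For every integer $m\ge0$,*
$$\mathbb E\,T(N)^m=\frac{m!}{M}\,[x^ny^m]\prod_{j=1}^kG(x,w_jy),\qquad
\mathbb E\,T(D)^m=\frac{d!\,m!}{(pm+d)!}\,[y^m]\prod_{j=1}^kQ(w_jy).$$

These are the formulas of [ETS, Theorems 3 and 4]. The constant term $1$ of $G$ accounts for empty spacings. It is missing in [ETS], and the case $m=0$ shows that it is required.

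*Proof.* Exactly as in (3),
$$M\,\mathbb E\,e^{yT(N)}=\sum_{s_1+\dots+s_k=n}\ \prod_je^{yw_js_j^p}=[x^n]\prod_jG(x,w_jy).$$
Take the coefficient of $y^m$ to obtain the first formula.

For the second, compute $\mathbb E\,T(E)^m$ in two ways. The $E_j$ are independent and $\mathbb E E_j^{pr}=(pr)!$, so it equals $m!\,[y^m]\prod_jQ(w_jy)$. Since $T(E)=R^p\,T(E/R)$, it also equals $\mathbb E R^{pm}\cdot\mathbb E\,T(D)^m$. Finally, $\mathbb E R^{pm}=(pm+d)!/d!$. ∎

As in [ETS], the $k$ truncated series can be multiplied in turn by the fast Fourier transform. This gives the first $m\ge2$ moments in $O(knm\log(nm))$ and $O(km\log m)$ arithmetic operations, respectively. The partial products give the moments for all smaller sample sizes.

### 4.3 The rate of convergence

**Theorem 4.** *For all real weights and all $p\ge1$,*
$$\sup_\tau\bigl|\mathbb P(T(N/n)\le\tau)-\mathbb P(T(D)\le\tau)\bigr|\le\frac{3d^2}{n+1}.$$

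This gives the $O(1/n)$ assertions of [ETS, Theorems 2 and 4], with the normalization $N/n$ used in their proof. Janson [Ja] proved the same order for the vector $N/n$ in minimal $L^q$ metrics, and for its coordinates in Kolmogorov distance. The proof below replaces one variable at a time, in the manner of Lindeberg.

*Proof.* For $u\in[0,1]^d$, let $g(u)$ be the vector of the $k$ gaps, from left to right, into which the coordinates of $u$ cut $[0,1]$. Zero gaps are allowed. Let $U$ be uniform on $[0,1]^d$, so that $g(U)$ is distributed as $D$. Let $V$ be independent of $U$ and uniform on $\{0,1/n,\dots,1\}^d$.

*Comparing $N/n$ with $g(V)$.* These vectors have the same possible values. Each value of $g(V)$ arises from at most $d!$ grid points, so its probability is at most $d!/(n+1)^d$. Each value of $N/n$ has probability $1/M$. Hence $\operatorname{Law}(N/n)\ge\rho\operatorname{Law}(g(V))$, where
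$$\rho=\frac{(n+1)^d}{d!\,M}=\prod_{i=0}^{d-1}\Bigl(1-\frac{i}{n+1+i}\Bigr)\ge1-\frac{d^2}{n+1}.$$
The two laws therefore differ by at most $1-\rho\le d^2/(n+1)$ on any set.

*Comparing $g(V)$ with $g(U)$.* Let $\varphi(u)=\mathbf 1\{T(g(u))\le\tau\}$. Fix all coordinates of $u$ but one, which we call $\xi$. The fixed coordinates cut $[0,1]$ into $d$ closed intervals. On the $j$th of these, say $[\alpha,\beta]$,
$$T(g(u))=\text{constant}+w_j(\xi-\alpha)^p+w_{j+1}(\beta-\xi)^p .$$
This function of $\xi$ is convex if both weights are nonnegative, concave if both are nonpositive, and monotone otherwise. So $\varphi$ changes value at most twice on each closed interval, and at most $2d$ times on $[0,1]$. As a function of $\xi$, it is therefore a constant plus at most $2d$ terms $\pm\mathbf 1_I$, with $I=[0,a)$ or $I=[0,a]$ and $0\le a\le1$.

Both $(n+1)a$ and the number of grid points in such an $I$ lie in $[na,na+1]$. Thus
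$$|\mathbb P(V_1\in I)-\mathbb P(U_1\in I)|\le\frac1{n+1}.$$
Now replace the coordinates of $V$ by those of $U$ one at a time, conditioning each time on the other coordinates. Each of the $d$ replacements changes the expectation of $\varphi$ by at most $2d/(n+1)$. Hence $|\mathbb E\varphi(V)-\mathbb E\varphi(U)|\le2d^2/(n+1)$.

Adding the two bounds proves the theorem. ∎

The order $1/n$ cannot be improved for fixed $k$. For $w=(1,0,\dots,0)$ and $\tau=0$, the difference of the two probabilities is $\mathbb P(N_1=0)=d/(n+d)$.
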